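\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Parent Hamiltonians for continuous matrix product states via interior-boundary conditions}
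\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every matrix product state on a lattice is a ground state of a local, frustration-free Hamiltonian. For continuous matrix product states (cMPS), which describe quantum fields in one dimension, the corresponding statement has remained open. Here we prove it for all translation invariant cMPS. The parent Hamiltonians have zero range: their energy density is a polynomial in the fields and finitely many derivatives at a single point. They are defined on Fock space without any cutoff, with interior-boundary conditions on the set where particles collide. For an irreducible cMPS, the ground state on a ring is unique and the spectral gap is bounded below uniformly in the volume. Conversely, every zero-energy state of a Hamiltonian in our class is a cMPS. For a generic cMPS of bond dimension $D$, our Hamiltonian contains $O(\log D)$ derivatives, and this is optimal up to a constant factor, even without frustration-freeness. As an example, we obtain a gapped continuum version of the AKLT chain with the ordinary Schr\"odinger kinetic energy.
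\end{abstract}

\section{Introduction}\label{sec:intro}

Matrix product states (MPS) owe much of their physical significance to parent Hamiltonians. Given an MPS, one can write down a finite-range interaction each term of which is minimized by that state. If the MPS is injective, it is the only ground state on a long ring, and the gap above it stays open in the thermodynamic limit \cite{FNW,Na,PVWC}. The AKLT chain \cite{AKLT} is the standard example.

Verstraete and Cirac \cite{VC} introduced a version of MPS for quantum fields (see \cite{HCOV} for a detailed account). For one species of bosons on a ring of length $L$, a \emph{continuous matrix product state} (cMPS) is specified by two $D\times D$ matrices $Q,R$. Its $n$-particle wave function is
\be\label{eq:intro}
\Psi^{(n)}(x_1,\dots,x_n)=\tr\big(e^{x_1Q}Re^{(x_2-x_1)Q}R\cdots Re^{(L-x_n)Q}\big),\qquad x_1<\dots<x_n .
\ee
One can imitate the lattice construction by adding up projections attached to intervals of some fixed length. The result, however, is not the Hamiltonian of a local field theory. The parent Hamiltonian problem for cMPS asks for an operator
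\be\label{eq:local}
H=\int dx\; h\big(\psi^\dagger(x),\psi(x),\partial\psi^\dagger(x),\partial\psi(x),\dots\big)
\ee
with a polynomial $h$.

Hamiltonians with exactly known ground states were already announced at the end of \cite{VC}. Tilloy's recent survey \cite{Ti} reports many attempts at the problem, and we know of no solution. Tilloy and Cirac \cite{TC} list the analogous question for continuous tensor networks as open. The closest results are the following. Gaussian continuous tensor networks have quadratic parent Hamiltonians \cite{SZ,RZ}. The $n$-particle Bethe states of the Lieb--Liniger gas are cMPS with $D=2^n$ \cite{MK}. For a class of bosonic MPS on a lattice, Tjoa and Cirac \cite{TjC} have constructed parent Hamiltonians directly in terms of ladder operators.

One obstacle is that \eqref{eq:intro} typically has a kink where two particles meet, and that this kink is not of the kind produced by the usual contact interactions (Prop.~\ref{prop:cusp}). We therefore treat the collision configurations as a boundary of configuration space. Since a cMPS superposes different particle numbers, the conditions on this boundary have to couple different sectors of Fock space. Such conditions are called \emph{interior-boundary conditions} (IBCs) \cite{TT}. For boundaries of codimension one they have been studied in \cite{KS,Tu,LN}.

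Three questions then have to be answered:
\begin{enumerate}
\item How can \eqref{eq:local} be defined as a self-adjoint operator when $h$ contains high derivatives and many-body contact terms that change the particle number?
\item Can finitely many conditions at a single point determine a cMPS and produce a gap?
\item How many derivatives are needed?
\end{enumerate}
We answer them for arbitrary constant matrices and any finite number of species. A derivative $\partial^k\psi(x)$ acts on \eqref{eq:intro} by inserting the $k$-fold commutator of $Q$ with $R$. Every polynomial relation among these matrices thus yields a local operator that annihilates the state, and we take $H$ to be a sum of squares of such operators. The main estimate bounds the distance of an arbitrary state from the cMPS by its energy. We obtain it by moving a cluster of coinciding particles through the system, which leads to a finite system of transport equations coupled by IBCs.

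Two of the techniques are known from other settings. Integration along characteristics and the balance of fluxes through the collision set were applied to first-order systems with IBCs by Lienert and Nickel \cite{LN}. The step from a gap on intervals of fixed length to a uniform gap follows Fannes, Nachtergaele and Werner \cite{FNW}.

\paragraph{Structure of the paper.} Sec.~\ref{sec:cmps} recalls cMPS and constructs a general class of zero-range Hamiltonians (Thm.~\ref{thm:closed}). Sec.~\ref{sec:aklt} illustrates this class with a continuum AKLT model. Sec.~\ref{sec:general} contains the main results: the determination of the ground states (Thms.~\ref{thm:kernel} and \ref{thm:converse}), uniqueness and the gap (Thm.~\ref{thm:gap}), and the optimal order (Thm.~\ref{thm:order}). We relate the construction to field operators in Sec.~\ref{sec:fields} and consider symmetries in Sec.~\ref{sec:symm}. The theorems are proved in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:disc} discusses what remains open.

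\section{Continuous matrix product states}\label{sec:cmps}

We consider $q\geq1$ species of bosons. Intervals are compact and have positive length. $M_D$ denotes the complex $D\times D$ matrices, and $|B|$ is the Hilbert--Schmidt norm of $B\in M_D$.

\subsection{Review of basic notions}\label{sec:review}

Let $I=[a,b]$ and $\Delta_n(I)=\{a<x_1<\dots<x_n<b\}$. A \emph{configuration} is a list
\[
X=\big((x_1,\alpha_1),\dots,(x_n,\alpha_n)\big),\qquad (x_1,\dots,x_n)\in\Delta_n(I),\quad \alpha_j\in\{1,\dots,q\}.
\]
The set $\cQ(I)$ of all configurations carries Lebesgue measure in the positions and counting measure in the species. The empty configuration has mass one. We identify Fock space with $\cF(I)=L^2(\cQ(I))$ by
\[
\Psi(X)=\langle\Omega,\psi_{\alpha_n}(x_n)\cdots\psi_{\alpha_1}(x_1)\Psi\rangle,
\]
where $\Omega$ is the vacuum, and write $\Psi^{(n)}$ for the $n$-particle component. If $I$ is divided into adjacent intervals $I_1,I_2$, then $\cF(I)=\cF(I_1)\otimes\cF(I_2)$. For the ring $\T_L$ of length $L$ we use the space $\cF([0,L])$.

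By \emph{data} we mean a tuple $(Q,R_1,\dots,R_q)$ in $M_D$. We put
\be\label{eq:W}
W_I(X)=e^{(x_1-a)Q}R_{\alpha_1}e^{(x_2-x_1)Q}\cdots R_{\alpha_n}e^{(b-x_n)Q},\qquad W_I(\emptyset)=e^{|I|Q}.
\ee
For adjacent intervals, $W_{I_1\cup I_2}=W_{I_1}W_{I_2}$. The cMPS with boundary matrix $B$, and the space of all these states, are
\be
\Psi_B(X)=\tr\big(BW_I(X)\big),\qquad \cG(I)=\{\Psi_B:B\in M_D\}.
\ee
Since $\Psi_B^{(n)}$ is bounded by $C^{n+1}$ and $\Delta_n(I)$ has volume $|I|^n/n!$, we have $\cG(I)\subset\cF(I)$. The \emph{periodic cMPS} on $\T_L$ is $\tr W_{[0,L]}$.

The data are \emph{irreducible} if the matrices have no common invariant subspace other than $0$ and $\C^D$. This is the analog of injectivity. Two sets of data are \emph{equivalent} if they differ by a simultaneous similarity transformation and the addition of a scalar to $Q$. The data are \emph{reduced} if they are a direct sum of pairwise inequivalent irreducible blocks.

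Any data can be brought into block triangular form with irreducible diagonal blocks. The trace sees only these blocks, and equivalent blocks give proportional states. Every periodic cMPS is therefore a linear combination of the periodic cMPS belonging to the blocks of some reduced data.

\subsection{Zero-range Hamiltonians}\label{sec:zero}

Let $\cT$ be the free unital algebra generated by noncommuting letters $t_\alpha^{(k)}$, where $1\le\alpha\le q$ and $k\ge0$. The letter $t_\alpha^{(k)}$ stands for $\partial^k\psi_\alpha$. We write $t_\alpha=t_\alpha^{(0)}$ and denote the empty word by $\one$. Let $f\mapsto f'$ be the derivation of $\cT$ that maps $t_\alpha^{(k)}$ to $t_\alpha^{(k+1)}$. The \emph{weight} of a word
\be\label{eq:word}
w=t_{\alpha_1}^{(k_1)}\cdots t_{\alpha_r}^{(k_r)}
\ee
is $r+|k|$, where $|k|=k_1+\dots+k_r$. Let $V_s$ be the span of the words of weight at most $s$. Its dimension is $(q+1)^s$.

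A point $x\in I$ splits a configuration into a part $Y$ to its left and a part $Z$ to its right. For the word \eqref{eq:word} we define
\be\label{eq:A}
A_w(x)\Psi(Y,Z)=\partial_{\xi_1}^{k_1}\cdots\partial_{\xi_r}^{k_r}\,\Psi\big(Y,(\xi_1,\alpha_1),\dots,(\xi_r,\alpha_r),Z\big)\Big|_{\xi_1=\dots=\xi_r=x}.
\ee
The derivatives and the limit are taken within $\xi_1<\dots<\xi_r$. We set $A_\one(x)\Psi=\Psi$ and extend $f\mapsto A_f$ linearly.

Fix an integer $m\ge1$, called the \emph{order}, and suppose that every $\Psi^{(n)}$ lies in the Sobolev space $H^m(\Delta_n(I))$. A word of weight at most $m+1$ with $r\ge2$ letters satisfies $m-|k|\ge r-1>(r-1)/2$. By the Sobolev extension and trace theorems, \eqref{eq:A} is then defined in each sector as an $L^2$ function of $(x,Y,Z)$, and it depends continuously on $\Psi^{(n)}\in H^m$. The same is obvious for $r\le1$. We write
\[
\|A_f\Psi\|^2=\int_I\|A_f(x)\Psi\|^2dx\in[0,\infty]
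\]
and let $\cD(I)$ be the space of all such $\Psi$ with
\be\label{eq:D}
\|\Psi\|_\cD^2:=\sum_{\text{words } w\in V_{m+1}}\|A_w\Psi\|^2<\infty .
\ee
On the ring, $\cD(\T_L)$ consists of those $\Psi\in\cD([0,L])$ that satisfy, in the sense of traces,
\be\label{eq:match}
\partial_\xi^k\Psi\big((\xi,\alpha),X\big)\big|_{\xi=0}=\partial_\xi^k\Psi\big(X,(\xi,\alpha)\big)\big|_{\xi=L},\qquad 0\le k\le m-1 .
\ee

A finite set $F\subset V_{m+1}$ is called \emph{elliptic} if $V_{m+1}=V_m+\spn F$. If $\Lambda$ is an interval or a ring, we associate with $F$ the energy
\be\label{eq:E}
E_\Lambda(\Psi)=\sum_{f\in F}\int_\Lambda\|A_f(x)\Psi\|^2dx,\qquad\Psi\in\cD(\Lambda).
\ee

\begin{theorem}[Existence of zero-range Hamiltonians]\label{thm:closed}
Let $F$ be elliptic. Then $E_\Lambda$ is a densely defined closed quadratic form. The associated self-adjoint operator $H_\Lambda\ge0$ has compact resolvent. On a ring, it commutes with all translations.
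\end{theorem}

The proof is given in Sec.~\ref{sec:pclosed}.

\paragraph{Remark.} The energy is strictly local in the following sense. Let $I_0\subset\Lambda$ be a subinterval and $\Psi\in\cD(\Lambda)$. Fixing the configuration $X$ outside $I_0$ gives a function $\Psi_X$ on $\cQ(I_0)$. By Fubini's theorem, $\Psi_X\in\cD(I_0)$ for almost every $X$, and
\be\label{eq:slice}
\sum_{f\in F}\int_{I_0}\|A_f(x)\Psi\|^2dx=\int E_{I_0}(\Psi_X)\,dX .
\ee
Thus the energy is additive under every subdivision of $\Lambda$, however fine.

\section{A first example: the case $m=1$}\label{sec:aklt}

\subsection{The model}

Let $q=3$, $D=2$, $Q=0$ and $R_\alpha=g\sigma_\alpha$, where $\sigma_\alpha$ are the Pauli matrices and $g>0$. The periodic cMPS is
\be\label{eq:akltstate}
\Psi(X)=g^n\tr(\sigma_{\alpha_1}\cdots\sigma_{\alpha_n}).
\ee
It describes a gas of spin-1 bosons whose spins, read in the order of the positions, form the AKLT state. By the multiplication rule of the Pauli matrices, it is annihilated by
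\[
C_{\alpha\beta}(x)=A_{t_\alpha t_\beta}(x)-ig\sum_\gamma\varepsilon_{\alpha\beta\gamma}\psi_\gamma(x)-g^2\delta_{\alpha\beta}.
\]
It is also constant on each simplex. For $c>0$ we therefore consider
\be\label{eq:akltE}
E_\Lambda(\Psi)=\sum_n\sum_{j=1}^n\|\partial_j\Psi^{(n)}\|^2+c\sum_{\alpha,\beta}\int_\Lambda\|C_{\alpha\beta}(x)\Psi\|^2dx .
\ee
This is \eqref{eq:E} for an elliptic set of order $1$ with twelve elements, and it is a parent Hamiltonian in the sense of Sec.~\ref{sec:general}. The theorems there show that \eqref{eq:akltstate} is the only ground state on any ring, that an interval has exactly four ground states, and that the gap stays open as the volume grows.

\subsection{The Hamiltonian and its IBCs}

Let $\Psi$ be in the domain of $H_\Lambda$, with components that are $C^2$ up to the boundary. We test \eqref{eq:akltE} against a smooth function in a single sector and apply Green's formula. The interior terms give
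\[
H_\Lambda\Psi=-\sum_j\partial_j^2\Psi+c\int_\Lambda dx\,\Big(ig\sum_{\alpha,\beta,\gamma}\varepsilon_{\alpha\beta\gamma}\psi_\gamma^\dagger(x)C_{\alpha\beta}(x)-g^2\sum_\alpha C_{\alpha\alpha}(x)\Big)\Psi .
\]
The terms on the face $x_j=x_{j+1}=x$ give, with the other particles suppressed,
\be\label{eq:akltIBC}
(\partial_{j+1}-\partial_j)\Psi^{(n)}_{\alpha\beta}(x,x)=c\,\Big(\Psi^{(n)}_{\alpha\beta}(x,x)-ig\sum_\gamma\varepsilon_{\alpha\beta\gamma}\Psi^{(n-1)}_\gamma(x)-g^2\delta_{\alpha\beta}\Psi^{(n-2)}\Big).
\ee
This IBC lets two colliding particles fuse into one or annihilate. For $m>1$, the boundary conditions are likewise the natural ones of the form \eqref{eq:E}. We shall not need to write them out.

\section{The case of arbitrary data}\label{sec:general}

\subsection{Ground states}\label{sec:ground}

Given data, let $\pi:\cT\to M_D$ be the unital homomorphism with $\pi(t_\alpha^{(k)})=\ad_Q^kR_\alpha$, where $\ad_QM=[Q,M]$. Then $\pi(f')=[Q,\pi(f)]$. Differentiating \eqref{eq:W} shows that, for all $f\in\cT$,
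\be\label{eq:insert}
A_f(x)\Psi_B(Y,Z)=\tr\big(B\,W_{[a,x]}(Y)\,\pi(f)\,W_{[x,b]}(Z)\big).
\ee
Let $\cA=\pi(\cT)$, and let $m_0$ be the least $s\ge1$ with $\pi(V_s)=\cA$.

\paragraph{Definition.} Let $m\ge m_0$, and let $F$ be a finite set that spans $V_{m+1}\cap\ker\pi$. Since $\pi(V_{m+1})=\pi(V_m)$, this set is elliptic. We call the resulting operators $H_\Lambda$ a \emph{parent Hamiltonian} of the data.

\medskip
Finding $F$ is a problem of finite-dimensional linear algebra, and $F$ does not depend on $\Lambda$.

\begin{theorem}[Ground states]\label{thm:kernel}
For arbitrary data, $m_0\le\max\{1,D^2-1\}$. Every parent Hamiltonian satisfies $\ker H_I=\cG(I)$ on every interval $I$. Moreover, there is a constant $C$, independent of $I$, such that
\be\label{eq:localgap}
\dist\big(\Psi,\cG(I)\big)^2\le Ce^{C|I|}E_I(\Psi)\qquad\text{for all }\Psi\in\cD(I).
\ee
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
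For every elliptic set $F$ of order $m$ there are data of bond dimension $(q+1)^m$ such that $\ker H_I\subset\cG(I)$ for all intervals $I$.
\end{theorem}

The proofs are given in Secs.~\ref{sec:pkernel} and \ref{sec:pconverse}. Together, the two theorems say that a state on an interval is a cMPS with constant matrices if and only if it has zero energy for some elliptic $F$.

\subsection{Uniqueness and spectral gap}

Our main result is the following.

\begin{theorem}[Uniqueness and gap]\label{thm:gap}
Let the data be reduced, with $\nu$ blocks, and let $H_\Lambda$ be any parent Hamiltonian.
\begin{enumerate}
\item For every $L>0$, the periodic cMPS of the $\nu$ blocks form a basis of $\ker H_{\T_L}$. In particular, the periodic cMPS of irreducible data is the unique ground state.
\item There are $\gamma>0$ and $L_0$ such that $H_\Lambda$ has no spectrum in $(0,\gamma)$ whenever $\Lambda$ is an interval, or a ring of length at least $L_0$.
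\end{enumerate}
\end{theorem}

The proof is given in Sec.~\ref{sec:pgap}.

\paragraph{Remarks.}
\begin{enumerate}
\item By the last paragraph of Sec.~\ref{sec:review}, every nonzero periodic cMPS is a ground state of a uniformly gapped zero-range Hamiltonian. This requires no assumption on its matrices.
\item The parent Hamiltonian of data that are not reduced can be gapless. Take $q=1$, $Q=0$ and $R\ne0$ with $R^2=0$. Then $F=\{t',\sqrt c\,t^2\}$ gives the Lieb--Liniger Hamiltonian with Neumann conditions. It has a positive one-particle eigenvalue proportional to $|I|^{-2}$.
\end{enumerate}

\subsection{The order of the Hamiltonian}

A property holds for \emph{generic} data if it holds outside a proper algebraic subset of $M_D^{q+1}$. For the lower bound we admit all translation invariant forms
\be\label{eq:genform}
\mathfrak h(\Phi,\Psi)=\sum_{\text{words }v,w\in V_{m+1}}h_{v,w}\,\langle A_v\Phi,A_w\Psi\rangle,\qquad h_{v,w}\in\C,
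\ee
whether or not they are sums of squares. The dispersion relation of the first species is
\[
\omega(p)=\sum_{k,l=0}^m h_{t_1^{(k)},t_1^{(l)}}(-ip)^k(ip)^l .
\]
We say that $\mathfrak h$ \emph{has a kinetic term} if $\omega$ is not an odd function. This holds for $\omega(p)=p^2-\mu$ and for every elliptic $F$. It excludes multiples of the identity and of the total momentum, of which every periodic cMPS is an eigenvector.

\begin{theorem}[Optimal order]\label{thm:order}
\leavevmode
\begin{enumerate}
\item For $D\ge2$, generic data are irreducible and satisfy $m_0\le18\lceil\log_2D\rceil+12$.
\item Let $D\ge(2m+1)(q+1)^{2m+1}$. Then generic data have the following property. There is no form \eqref{eq:genform} with a kinetic term, no $L>0$ and no $\lambda\in\C$ for which the periodic cMPS $\Psi$ satisfies $\mathfrak h(\Phi,\Psi)=\lambda\langle\Phi,\Psi\rangle$ for all $\Phi\in\cD(\T_L)$.
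\end{enumerate}
\end{theorem}

The proof is given in Sec.~\ref{sec:porder}. For fixed $q$, the least possible order is thus generically comparable to $\log D$. In particular, no fixed order suffices for all cMPS.

\section{Relation to field operators}\label{sec:fields}

Suppose that the symmetric extensions of the $\Psi^{(n)}$ are smooth across the collision set. Then $A_w(x)$ acts as the ordinary product $\partial^{k_1}\psi_{\alpha_1}(x)\cdots\partial^{k_r}\psi_{\alpha_r}(x)$. Hence $H_\Lambda$ is a self-adjoint realization of the normal-ordered expression
\[
\sum_{f\in F}\int_\Lambda dx\; f(\psi,\partial\psi,\dots)^\dagger f(\psi,\partial\psi,\dots),
\]
which has the form \eqref{eq:local}. The order of the letters specifies how the products are split on wave functions with kinks or jumps. For such functions, $A_w(x)\Psi$ jumps when $x$ passes a particle. If $\Psi$ is smooth on each closed simplex, then in the sense of distributions
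\[
A_{w'}(x)\Psi=\partial_xA_w(x)\Psi-\sum_\beta\psi_\beta^\dagger(x)\big(A_{t_\beta w}(x)-A_{wt_\beta}(x)\big)\Psi .
\]
Our derivatives are therefore the ordinary ones with local contact terms subtracted. Point interactions that allow discontinuous wave functions are familiar from \cite{CS}.

The next statement shows that neither smoothness nor a cusp condition of Lieb--Liniger type can be imposed instead.

\begin{proposition}\label{prop:cusp}
Let $q=1$, let $(Q,R)$ be irreducible, and let $R$ have at least two distinct eigenvalues. Then there is no polynomial $P$, including $P=0$, for which the periodic cMPS satisfies $A_{tt'-t't}\Psi=A_{P(t)}\Psi$.
\end{proposition}

\begin{proof}
The matrices $W_I(X)$ span $M_D$ by Lemmas \ref{lem:span} and \ref{lem:alg} below. By \eqref{eq:insert}, the identity would imply $[R,[Q,R]]=P(R)$, and hence $\ad_R^3Q=0$. Now $\ad_R$ is invertible on the maps between different generalized eigenspaces of $R$. So $Q$ would preserve these spaces, contrary to irreducibility.
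\end{proof}

The results on intervals also cover fermionic species. Assume the usual grading: an involution on $\C^D$ commutes with $Q$ and the bosonic $R_\alpha$, and anticommutes with the fermionic $R_\alpha$. Then $F$ can be chosen to consist of elements of definite parity. The corresponding fermionic field polynomials differ from $A_f(x)$ by a sign that depends only on $Y$. This sign drops out of \eqref{eq:E}.

\section{Symmetries}\label{sec:symm}

Let $U$ be a unitary $q\times q$ matrix, and let $\widehat U$ apply $U$ to the species index of every particle. Suppose that an invertible $S\in M_D$ satisfies $S^{-1}QS=Q$ and $S^{-1}R_\alpha S=\sum_\beta U_{\alpha\beta}R_\beta$. Let $u$ be the automorphism of $\cT$ with $u(t_\alpha^{(k)})=\sum_\beta U_{\alpha\beta}t_\beta^{(k)}$. Then
\[
A_f\widehat U=\widehat UA_{u(f)},\qquad\pi(u(f))=S^{-1}\pi(f)S,\qquad\widehat U\Psi_B=\Psi_{SBS^{-1}} .
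\]
If we declare the words to be orthonormal, $u$ is unitary and preserves $V_{m+1}\cap\ker\pi$. Choosing an orthonormal basis of this space as $F$, we obtain a parent Hamiltonian that commutes with every such $\widehat U$.

In particular, consider a projective unitary representation of a group on $\C^D$ with $D\ge2$. Let $Q=0$, and let the $R_\alpha$ be an orthonormal basis of the traceless matrices. Then $m_0=1$. We obtain a symmetric, gapped Hamiltonian of order $1$ whose ground space on an interval is the tensor product of the given representation with its conjugate. This is the edge structure that distinguishes symmetry-protected phases of spin chains \cite{SPC}. Here it occurs together with continuous translation invariance. The model of Sec.~\ref{sec:aklt} is rotation invariant and has a spin $1/2$ at each end.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:closed}}\label{sec:pclosed}

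We use the following case of the coercivity theorem of Aronszajn and Smith \cite{Sm}. On a bounded Lipschitz domain $O\subset\mathbb R^n$, every $\varphi\in H^m(O)$ satisfies
\be\label{eq:smith}
\|\varphi\|_{H^m}^2\le C_{O,m}\Big(\|\varphi\|^2+\sum_{j=1}^n\|\partial_j^m\varphi\|^2\Big).
\ee
Directly from \eqref{eq:A}, we also have
\be\label{eq:onebody}
\sum_\alpha\|A_{t_\alpha^{(k)}}\Psi\|^2=\sum_n\sum_{j=1}^n\|\partial_j^k\Psi^{(n)}\|^2,\qquad0\le k\le m .
\ee

\begin{lemma}[Transport of a cluster]\label{lem:transport}
Let $\Psi\in\cD(I)$ and $w\in V_m$. For almost all $(x,Y,Z)$ with $Z=((y,\alpha),\tilde Z)$,
\be\label{eq:transport}
A_w(x)\Psi(Y,Z)=A_{wt_\alpha}(y)\Psi(Y,\tilde Z)-\int_x^yA_{w'}(s)\Psi(Y,Z)\,ds .
\ee
The mirror image of this identity holds for the last particle of $Y$. Moreover, there is a linear functional $J$ on $V_m$ such that for almost all $x$,
\be\label{eq:transport0}
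A_w(x)\Psi(\emptyset,\emptyset)=J(w)-\int_x^bA_{w'}(s)\Psi(\emptyset,\emptyset)\,ds .
\ee
\end{lemma}

\begin{proof}
We may assume that $w$ is a word \eqref{eq:word}. For fixed numbers of particles in $Y$ and $Z$, all terms involve the same component of $\Psi$. If that component is smooth up to the boundary, the identities are the fundamental theorem of calculus, with $J(w)=A_w(b)\Psi(\emptyset,\emptyset)$. Since $w'$ and $wt_\alpha$ lie in $V_{m+1}$, each term is a continuous map from $H^m$ to $L^2$. For $J(w)$ this follows from Sobolev embedding, because $m-|k|\ge r>r/2$ when $r\geq1$. Smooth functions are dense in $H^m$, which proves the lemma.
\end{proof}

The next estimate is uniform in the particle number.

\begin{lemma}[Interpolation]\label{lem:interp}
For every interval $I$ and $\varepsilon>0$ there is a $C_\varepsilon$ such that
\[
\sum_{\text{\rm words }w\in V_m}\|A_w\Psi\|^2\le\varepsilon\|\Psi\|_\cD^2+C_\varepsilon\|\Psi\|^2\qquad\text{for all }\Psi\in\cD(I).
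\]
\end{lemma}

\begin{proof}
The empty word contributes $|I|\|\Psi\|^2$. Let $w\in V_m$ be a word \eqref{eq:word} with $r\ge1$. Divide $I$ into equal cells of length $\theta\le1$. We split the integral of $|A_w(x)\Psi(X)|^2$ according to whether the cell containing $x$ contains a particle of $X$.

Suppose first that the cell contains a particle to the right of $x$. Then \eqref{eq:transport} holds with $y-x\le\theta$, so
\[
|A_w(x)\Psi(Y,Z)|^2\le2|A_{wt_\alpha}(y)\Psi(Y,\tilde Z)|^2+2\theta\int_x^y|A_{w'}(s)\Psi(Y,Z)|^2ds .
\]
We integrate over $x$ first. For fixed $y$ or $s$ it ranges over a set of length at most $\theta$. This part of the integral is therefore bounded by
\[
2\theta\sum_\alpha\|A_{wt_\alpha}\Psi\|^2+2\theta^2\|A_{w'}\Psi\|^2\le C\theta\|\Psi\|_\cD^2 .
\]
A particle to the left of $x$ is treated in the same way.

Now let $X$ have no particle in the cell $\Theta\ni x$. Define $\varphi_X$ on $\Delta_r(\Theta)$ by evaluating $\Psi$ on $X$ together with $r$ particles of species $\alpha_1,\dots,\alpha_r$ in $\Theta$. The trace theorem and \eqref{eq:smith} on the unit simplex give, after scaling,
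\[
\int_\Theta|A_w(x)\Psi(X)|^2dx\le C\theta^{1-r-2|k|}\Big(\|\varphi_X\|^2+\theta^{2m}\sum_{j=1}^r\|\partial_j^m\varphi_X\|^2\Big).
\]
Here $2m+1-r-2|k|\ge2$, because $r+|k|\le m$. Integrate over $X$ and sum over the cells. The first term gives at most $C_\theta\|\Psi\|^2$. In the second term, the differentiated particle lies in $\Theta$, so each particle is counted at most once. By \eqref{eq:onebody}, that term gives at most $C\theta^2\|\Psi\|_\cD^2$. Taking $\theta$ small proves the claim.
\end{proof}

The space $\cD(I)$ is complete. Indeed, by \eqref{eq:smith} and \eqref{eq:onebody}, a Cauchy sequence converges in $H^m$ in every sector. Its images under $A_w$ converge in $L^2(I\times\cQ(I))$, and continuity in each sector identifies their limits. The subspace $\cD(\T_L)$ is closed, because the traces in \eqref{eq:match} are continuous on $H^m$. Both spaces contain the vacuum and all smooth functions of compact support in a single open simplex, so they are dense.

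By ellipticity, every word in $V_{m+1}$ is a linear combination of elements of $F$ and words in $V_m$. Hence
\[
\|\Psi\|_\cD^2\le CE_I(\Psi)+C\sum_{\text{words }w\in V_m}\|A_w\Psi\|^2 .
\]
Lemma \ref{lem:interp} now yields $\|\Psi\|_\cD^2\le C(E_I(\Psi)+\|\Psi\|^2)$. The opposite bound is clear. Thus the form norm is equivalent to $\|\cdot\|_\cD$, and the form is closed.

On a bounded subset of $\cD(I)$, each component is bounded in $H^m$. By \eqref{eq:onebody} with $k=0$, the sum $\sum_nn\|\Psi^{(n)}\|^2$ is bounded as well. Rellich's theorem shows that the subset is precompact in $\cF(I)$. So the resolvent is compact.

Finally, on the ring we extend $\Psi^{(n)}$ to $\{x_1<\dots<x_n<x_1+L\}$ by the rule $\Psi((\xi,\alpha),X)=\Psi(X,(\xi+L,\alpha))$. The hyperplanes $x_j\in L\mathbb Z$ do not meet each other inside this set. Condition \eqref{eq:match} says exactly that the weak derivatives up to order $m$ have no singular part on them. Consequently neither $\cD(\T_L)$ nor $E_{\T_L}$ depends on the choice of the origin. \qed

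\subsection{Proof of Theorem \ref{thm:kernel}}\label{sec:pkernel}

\paragraph{The bound on $m_0$.} We have $wt_\alpha^{(k)}=(wt_\alpha^{(k-1)})'-w't_\alpha^{(k-1)}$. Induction on $k$ therefore gives
\[
V_{s+1}=V_s+V_s'+\sum_\alpha V_st_\alpha .
\]
So $\pi(V_{s+1})=\pi(V_s)+[Q,\pi(V_s)]+\sum_\alpha\pi(V_s)R_\alpha$. The increasing sequence $\pi(V_s)$ is thus constant as soon as two consecutive terms agree. Since $\pi(V_0)$ has dimension one, $\pi(V_{D^2-1})=\cA$.

\paragraph{The cMPS have zero energy.} Each $\Psi_B^{(n)}$ is smooth on the closed simplex. For fixed $f$, the right side of \eqref{eq:insert} grows at most exponentially with the particle number. Hence $\Psi_B\in\cD(I)$. As $F\subset\ker\pi$, we have $A_f\Psi_B=0$ for all $f\in F$. It remains to prove \eqref{eq:localgap}, which also gives $\ker H_I\subset\cG(I)$.

\paragraph{The estimate.} Choose a set $\cB$ of words in $V_m$, with $\one\in\cB$, such that $(\pi(w))_{w\in\cB}$ is a basis of $\cA$. Then
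\be\label{eq:decomp}
V_{m+1}=\spn\cB\oplus\spn F .
\ee
Let $\Psi\in\cD(I)$. For a cMPS $\Psi_B$, the functional of Lemma \ref{lem:transport} is $w\mapsto\tr(Be^{|I|Q}\pi(w))$. Its values on $\cB$ can be prescribed by the choice of $B$. Subtracting $\Psi_B$ from $\Psi$ changes neither side of \eqref{eq:localgap}. We may therefore assume that $J(w)=0$ for all $w\in\cB$.

For $f\in V_{m+1}$, define a function $u_f(x)$ on $\cQ([x,b])$ by
\be\label{eq:u}
u_f(x)(Z)=A_f(x)\Psi(\emptyset,Z).
\ee
Let $w\in\cB$. By Lemma \ref{lem:transport}, $u_w$ solves $\partial_xu_w=u_{w'}$ until $x$ reaches the first particle $(y,\alpha)$ of $Z$. There it satisfies the IBC $u_w(y)(Z)=u_{wt_\alpha}(y)(\tilde Z)$. Consequently
\[
|u_w(x)(Z)|^2=|u_{wt_\alpha}(y)(\tilde Z)|^2-2\,\mathrm{Re}\int_x^y\overline{u_w(s)(Z)}\,u_{w'}(s)(Z)\,ds .
\]
For $Z=\emptyset$, the same holds with $y=b$ and with $|J(w)|^2=0$ as the first term.

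Let $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$ denote the $L^2$ scalar product and norm over configurations with at most $N$ particles. Integration over $Z$ gives the flux balance
\be\label{eq:flux}
\|u_w(x)\|_N^2=\int_x^b\Big(\sum_\alpha\|u_{wt_\alpha}(s)\|_{N-1}^2-2\,\mathrm{Re}\langle u_w(s),u_{w'}(s)\rangle_N\Big)ds
\ee
for almost all $x$. Put $\Sigma_N(x)=\sum_{w\in\cB}\|u_w(x)\|_N^2$. This function is integrable. By \eqref{eq:decomp}, $wt_\alpha$ and $w'$ are linear combinations of elements of $\cB$ and $F$, with coefficients that do not depend on $I$. Also $\sum_{f\in F}\int_I\|u_f(s)\|_N^2ds\le E_I(\Psi)$. Thus \eqref{eq:flux} implies
\[
\Sigma_N(x)\le CE_I(\Psi)+C\int_x^b\Sigma_N(s)\,ds ,
\]
with $C$ independent of $N$ and $I$. Gr\"onwall's inequality gives $\Sigma_N(x)\le Ce^{C|I|}E_I(\Psi)$ for almost all $x$.

Now $u_\one(x)$ is the restriction of $\Psi$ to the configurations contained in $[x,b]$. Letting $x\to a$ and then $N\to\infty$, we obtain $\|\Psi\|^2\le Ce^{C|I|}E_I(\Psi)$. \qed

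\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:pconverse}

By ellipticity there is a linear map $P:V_{m+1}\to V_m$ with $v-Pv\in\spn F$ for all $v$. On the dual space $V_m^*$, which has dimension $(q+1)^m$, we define
\[
(Q\zeta)(w)=-\zeta\big(P(w')\big),\qquad(R_\alpha\zeta)(w)=\zeta\big(P(wt_\alpha)\big).
\]
Let $E_I(\Psi)=0$. Then the functions \eqref{eq:u} satisfy $u_v=u_{Pv}$. Let $\zeta(x,Z)\in V_m^*$ be the functional $w\mapsto u_w(x)(Z)$. Lemma \ref{lem:transport} becomes
\[
\zeta(x,Z)=R_\alpha\zeta(y,\tilde Z)+\int_x^yQ\zeta(s,Z)\,ds,\qquad\zeta(x,\emptyset)=J+\int_x^bQ\zeta(s,\emptyset)\,ds .
\]
Hence $\zeta(x,Z)=e^{(y-x)Q}R_\alpha\zeta(y,\tilde Z)$ and $\zeta(x,\emptyset)=e^{(b-x)Q}J$. By induction on the particle number, $\zeta(x,Z)=W_{[x,b]}(Z)J$ almost everywhere. We evaluate this functional at $\one$ and let $x\to a$. The result is $\Psi(Z)=(W_I(Z)J)(\one)$, which is a cMPS with a boundary matrix of rank at most one. \qed

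\subsection{Proof of Theorem \ref{thm:gap}}\label{sec:pgap}

We begin with two algebraic facts.

\begin{lemma}\label{lem:span}
For arbitrary data, the matrices $W_I(X)$, $X\in\cQ(I)$, span $\cA e^{|I|Q}$.
\end{lemma}

\begin{proof}
$\cA$ is invariant under $\ad_Q$, and hence under conjugation with $e^{sQ}$. So $W_I(X)\in\cA e^{|I|Q}$. Conversely, suppose that $\tr(BW_I(X))=0$ for all $X$. Then \eqref{eq:insert}, with $Y=Z=\emptyset$ and $x=a$, gives $\tr(B\pi(f)e^{|I|Q})=0$ for all $f\in\cT$.
\end{proof}

\begin{lemma}\label{lem:alg}
For reduced data with blocks of sizes $D_1,\dots,D_\nu$, we have $\cA=\bigoplus_jM_{D_j}$.
\end{lemma}

\begin{proof}
First let the data be irreducible, and let $\mathcal U$ be a minimal nonzero $\cA$-invariant subspace. Each $e^{sQ}\mathcal U$ is again such a subspace. Their sum is invariant under $Q$ and all $R_\alpha$, so it equals $\C^D$. Thus $\cA$ has a faithful semisimple module and is semisimple.

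All derivations of a semisimple algebra are inner. So there is a $Q_0\in\cA$ such that $Q-Q_0$ commutes with $\cA$. In particular, $Q-Q_0$ commutes with $Q_0$, hence with $Q$, and with all $R_\alpha$. By irreducibility it is a scalar. Therefore $Q\in\cA$, and Burnside's theorem gives $\cA=M_D$.

In general, the homomorphisms $\pi_j$ of the blocks are thus surjective, and their kernels are maximal ideals. Suppose that $\ker\pi_i=\ker\pi_j$. By the Skolem--Noether theorem, $\pi_j=S\pi_iS^{-1}$ for some $S$. Since $\pi_j(f')=[Q_j,\pi_j(f)]$, and likewise for $i$, the matrix $Q_j-SQ_iS^{-1}$ is central. The two blocks are then equivalent, so $i=j$. The Chinese remainder theorem completes the proof.
\end{proof}

From now on the data are reduced, and $P_j$ is the projection onto the $j$-th block. By the two lemmas, the $W_I(X)$ span $\cA$. The trace form is nondegenerate on $\cA$, so $B\mapsto\Psi_B$ is a bijection from $\cA$ onto $\cG(I)$.

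\paragraph{Statement 1.} By Thm.~\ref{thm:kernel}, the zero-energy states on $\T_L$ are the $\Psi_B$, $B\in\cA$, that satisfy \eqref{eq:match}. That condition reads
\[
\tr\big(B\,\pi(t_\alpha^{(k)})\,W_{[0,L]}(X)\big)=\tr\big(B\,W_{[0,L]}(X)\,\pi(t_\alpha^{(k)})\big).
\]
It holds if and only if $B$ commutes with all $\pi(t_\alpha^{(k)})$, $k\le m-1$. These matrices generate $\cA$, because $\pi(V_m)=\cA$. So the admissible $B$ form the center of $\cA$, which has the basis $P_1,\dots,P_\nu$.

\paragraph{The transfer operator.} For statement 2, consider
\[
T_s(M)=\int_{\cQ([0,s])}W(X)MW(X)^\dagger\,dX,\qquad W=W_{[0,s]}.
\]
This is the Dyson series of $e^{s\cL}M$, where $\cL M=QM+MQ^\dagger+\sum_\alpha R_\alpha MR_\alpha^\dagger$. We use the Perron--Frobenius theorem of \cite{EH} in the following form. Suppose that a linear map on $M_D$ sends every nonzero positive semidefinite matrix to a positive definite one. Then its spectral radius is an algebraically simple eigenvalue, all other eigenvalues have smaller modulus, and the associated left and right eigenvectors are positive definite.

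On each diagonal block, $T_1$ satisfies this hypothesis, because the $W(X)$ span $\cA$. Let $M_0>0$ be its Perron eigenvector there. Since $\cL$ commutes with $T_1$ and preserves Hermiticity, $\cL M_0=\lambda M_0$ with $\lambda$ real. In this block we subtract $\lambda/2$ from $Q$ and apply the similarity transformation $M\mapsto M_0^{-1/2}MM_0^{1/2}$ to the data. This changes neither $\ker\pi$ nor $\cG(I)$. After doing so in all blocks, we have $T_s(1)=1$. Moreover, on the $j$-th diagonal block, $T_s(M)\to\tr(\rho_jM)P_j$ as $s\to\infty$, with a positive definite density matrix $\rho_j$.

Next let $M=P_jMP_k$ with $j\ne k$ have operator norm one. For unit vectors $e_j,e_k$ in the respective blocks,
\[
\langle e_j,T_1(M)e_k\rangle=\int\langle W^\dagger e_j,MW^\dagger e_k\rangle\,dX,\qquad\int|W^\dagger e_j|^2dX=\int|W^\dagger e_k|^2dX=1 .
\]
So $T_1(M)$ has norm at most one. If the norm were one, then for suitable $e_j,e_k$ equality in the Cauchy--Schwarz inequality would give $W^\dagger e_j=MW^\dagger e_k$ for all $X$. We could then replace $W$ by $P_j\in\cA$ and obtain $e_j=0$. Thus $T_1$ is a strict contraction on each off-diagonal block. Altogether,
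\[
\lim_{s\to\infty}T_s(M)=\sum_j\tr(\rho_jM)P_j\qquad\text{for all }M\in M_D .
\]

Put $\rho=\bigoplus_j\rho_j$, and choose $\kappa>0$ with $2\kappa\le\rho\le1$. On an interval of length $s$, and for $B,\tilde B\in\cA$,
\[
\langle\Psi_{\tilde B},\Psi_B\rangle=\sum_{i,l=1}^D\langle i|B\,T_s(|i\rangle\langle l|)\,\tilde B^\dagger|l\rangle ,
\]
which tends to $\tr(\tilde B^\dagger\rho B)$. Given $0<\varepsilon\le\kappa$, there is thus an $\ell$ such that on all intervals of length at least $\ell$,
\be\label{eq:gram}
\big|\langle\Psi_{\tilde B},\Psi_B\rangle-\tr(\tilde B^\dagger\rho B)\big|\le\varepsilon|\tilde B||B|,\qquad\kappa|B|^2\le\|\Psi_B\|^2\le2|B|^2 .
\ee
We fix $\varepsilon$ so small that $\varepsilon D\kappa^{-1}(1+\sqrt{2D/\kappa})\le1/4$, and we fix a corresponding $\ell$.

Let $G_I$ be the orthogonal projection onto $\cG(I)$, tensored with the identity outside $I$. The next lemma is the continuum form of the overlap estimate in \cite{FNW}.

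\begin{lemma}\label{lem:overlap}
For consecutive intervals $I_1,I_2,I_3$ with $|I_2|\ge\ell$,
\[
\|G_{I_2\cup I_3}G_{I_1\cup I_2}-G_{I_1\cup I_2\cup I_3}\|\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
We work in $\cF(I_1\cup I_2\cup I_3)$ and write $W_i=W_{I_i}(X_i)$. Vectors in the ranges of $G_{I_1\cup I_2}$ and $G_{I_2\cup I_3}$ have the form
\[
\varphi=\tr\big(B_3(X_3)W_1W_2\big),\qquad\chi=\tr\big(B_1(X_1)W_2W_3\big),
\]
with $\cA$-valued functions $B_1,B_3$. By \eqref{eq:gram}, $\kappa\int|B_3|^2\le\|\varphi\|^2$ and $\kappa\int|B_1|^2\le\|\chi\|^2$. As functions of $X_2$, the two vectors are cMPS with boundary matrices $B_3W_1$ and $W_3B_1$. We apply \eqref{eq:gram} on $I_2$ and integrate over $X_1$ and $X_3$. Since $\int|W_i|^2dX_i=\tr T_{|I_i|}(1)=D$, the Cauchy--Schwarz inequality gives
\be\label{eq:ov}
\big|\langle\chi,\varphi\rangle-\tr(\Xi\Upsilon)\big|\le\frac{\varepsilon D}{\kappa}\|\varphi\|\|\chi\|,\qquad\Xi=\int W_3^\dagger\rho B_3\,dX_3,\quad\Upsilon=\int W_1B_1^\dagger\,dX_1 .
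\ee
Here $\Xi\in\cA$ and $|\Upsilon|\le\sqrt{D/\kappa}\,\|\chi\|$.

The space $\cG(I_1\cup I_2\cup I_3)$ is contained in both ranges. Let $\varphi$ be orthogonal to it. First take $\chi=\Psi_\Xi$, that is, $B_1=\Xi W_1$. Then $\Upsilon=\Xi^\dagger$, $\langle\chi,\varphi\rangle=0$ and $\|\chi\|\le\sqrt2|\Xi|$. So \eqref{eq:ov} yields $|\Xi|\le\sqrt2\,\varepsilon D\kappa^{-1}\|\varphi\|$. Inserting this into \eqref{eq:ov} for general $\chi$, we find $|\langle\chi,\varphi\rangle|\le\frac14\|\varphi\|\|\chi\|$, as claimed.
\end{proof}

\paragraph{Statement 2.} Put $L_0=4\ell$ and $\gamma_0=C^{-1}e^{-CL_0}$, with $C$ from \eqref{eq:localgap}. On intervals of length at most $L_0$, the gap is at least $\gamma_0$. If $|\Lambda|\ge L_0$, divide $\Lambda$ into consecutive cells $I_1,\dots,I_N$, with $N\ge4$ and lengths in $[\ell,2\ell]$. Let
\[
\Pi_i=1-G_{I_i\cup I_{i+1}},\qquad K=\sum_i\Pi_i .
\]
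Here $i\le N-1$ on an interval, while $i$ is taken modulo $N$ on a ring. Each cell belongs to at most two pairs. By \eqref{eq:slice}, \eqref{eq:localgap} and, on the ring, translation invariance,
\be\label{eq:compare}
E_\Lambda(\Psi)\ge\tfrac12\gamma_0\,\langle\Psi,K\Psi\rangle .
\ee

Any two orthogonal projections satisfy $\|G+\tilde G\|\le1+\|G\tilde G\|$. We apply this on the orthogonal complement of the range of $G_{I_i\cup I_{i+1}\cup I_{i+2}}$. Lemma \ref{lem:overlap} shows that $\Pi_i+\Pi_{i+1}\ge3/4$ there. On the range itself, $\Pi_i+\Pi_{i+1}$ vanishes. Hence $(\Pi_i+\Pi_{i+1})^2\ge\frac34(\Pi_i+\Pi_{i+1})$, or equivalently
\[
\Pi_i\Pi_{i+1}+\Pi_{i+1}\Pi_i\ge-\tfrac14(\Pi_i+\Pi_{i+1}).
\]
All other pairs $\Pi_i,\Pi_j$ with $i\neq j$ act on disjoint cells and have nonnegative products. Summation gives $K^2\ge K/2$. With \eqref{eq:compare}, we conclude that
\[
E_\Lambda(\Psi)\ge\tfrac14\gamma_0\dist(\Psi,\ker K)^2 .
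\]

It remains to show that $\ker K\subset\ker H_\Lambda$. Let $K\Psi=0$. Apply Lemma \ref{lem:overlap} successively to the triples $I_1\cup\dots\cup I_{i-1}$, $I_i$, $I_{i+1}$. Since $1/4<1$, this gives $\Psi=\Psi_B$ for some $B\in\cA$, which settles the case of an interval.

On the ring we also know that $\Pi_N\Psi=0$. Restrict $\Psi$ to configurations with no particle in $I_2\cup\dots\cup I_{N-1}$, and let $s$ be the length of this set. There is then a $\tilde B\in\cA$ such that
\[
\tr\big(BW_{I_1}e^{sQ}W_{I_N}\big)=\tr\big(\tilde BW_{I_N}W_{I_1}\big)
\]
for all configurations in $I_1$ and $I_N$. It follows that $BMe^{sQ}=M\tilde B$ for all $M\in\cA$. Taking $M=1$ gives $\tilde B=Be^{sQ}$, so $B$ is central. By statement 1, $\Psi\in\ker H_{\T_L}$. The theorem holds with $\gamma=\gamma_0/4$. \qed

\subsection{Proof of Theorem \ref{thm:order}}\label{sec:porder}

\paragraph{Statement 1.} Let $d=\lceil\log_2D\rceil$. The condition $\pi(V_{18d+12})=M_D$ is Zariski open and implies irreducibility, so one example suffices. We use a theorem of Klep and \v Spenko \cite{KSp}: if $2^{2d}\ge n^2$, the words of length $2d$ in a generic pair of $n\times n$ matrices span $M_n$. Choose such a pair $C_1,C_2$ for $n=\lfloor D/2\rfloor$, with $C_1$ invertible. On $\C^n\oplus\C^{D-n}$, let
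\[
Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad R_1=\begin{pmatrix}0&S_+\\S_-&S_0\end{pmatrix}.
\]
For $D=2n$, take $S_+=C_1$, $S_-=1$ and $S_0=C_1^{-1}C_2$. For $D=2n+1$, take a nonzero column $e\in\C^n$ and
\[
S_+=\begin{pmatrix}C_1&0\end{pmatrix},\qquad S_-=\begin{pmatrix}1\\0\end{pmatrix},\qquad S_0=\begin{pmatrix}C_1^{-1}C_2&e\\e^T&0\end{pmatrix}.
\]

Regard $S_+,S_-,S_0$ as elements of $M_D$. They are the components of $R_1$ for the eigenvalues $1,-1,0$ of $\ad_Q$, so they lie in $\pi(V_3)$. The products $S_+S_-$ and $S_+S_0S_-$ are $C_1$ and $C_2$, placed in the upper left corner. Hence $\pi(V_{18d})$ contains that whole corner $M_n$. The images of $\C^n$ under $1$, $S_-$ and $S_0S_-$ span $\C^D$. The same holds for row vectors under $1$, $S_+$ and $S_+S_0$. Multiplying the corner by these matrices on the two sides adds at most $12$ to the weight and produces a spanning set of $M_D$.

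\paragraph{Statement 2.} Put $s=2m+1$. Let $\mathcal N\subset V_s$ be the space of all $z$ such that $\pi(z)$ has zero diagonal for all data, of any dimension, in which $R_1$ is diagonal.

\emph{Step 1. Generic data have the following property: if $z\in V_s$ and $\pi(z)=[M,R_1]$ for some $M$, then $z\in\mathcal N$.}

Let $z\in V_s\setminus\mathcal N$. In some dimension, a diagonal entry of $\pi(z)$ is a nonzero polynomial in the entries of the data with $R_1$ diagonal. Each monomial comes from a closed path of indices of length at most $s$. Keeping only the indices of one monomial, we find data of dimension at most $s$ for which $R_1$ is diagonal and $\pi(z)$ has nonzero diagonal.

By adding such blocks one at a time, we obtain data for which the kernel of $V_s\ni z\mapsto\diag\pi(z)$ is exactly $\mathcal N$. At most $\dim V_s$ blocks are needed, so the total dimension is at most $s(q+1)^s\le D$. We add zero blocks to reach dimension $D$. The kernel always contains $\mathcal N$, so it equals $\mathcal N$ on a nonempty Zariski open subset of the data with $R_1$ diagonal. The conjugates of these data form a dense constructible subset of $M_D^{q+1}$, which contains a nonempty Zariski open set. Finally, $[M,R_1]$ has zero diagonal whenever $R_1$ is diagonal. This proves Step 1.

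\emph{Step 2. The eigenvalue equation produces such a $z$.}

Let the data be irreducible and as in Step 1, and suppose that the eigenvalue equation holds. Define
\[
y=\sum_wh_{\one,w}\,w-\frac\lambda L\one,\qquad z_\alpha=\sum_{k=0}^m(-1)^k\sum_wh_{t_\alpha^{(k)},w}\,w^{(k)}\in V_s ,
\]
where $w^{(k)}$ is the $k$-th derivative of $w$. Take $\Phi$ to be smooth and compactly supported in one open simplex, or to be the vacuum. Then $A_v\Phi=0$ for all words $v$ with at least two letters. We integrate the remaining terms by parts and use \eqref{eq:insert}.

The resulting equation says that a sum of two expressions vanishes. In the first, $\pi(y)$ is inserted into $\tr W(X)$ at a point that is integrated over $[0,L]$. In the second, one factor $R_{\alpha_j}$ is replaced by $\pi(z_{\alpha_j})$, and $j$ is summed. By Duhamel's formula, this means that
\[
\frac d{d\varepsilon}\Big|_{\varepsilon=0}\tr W^\varepsilon(X)=0\quad\text{for all }X,
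\]
where $W^\varepsilon$ belongs to the data $Q^\varepsilon=Q+\varepsilon\pi(y)$ and $R_\alpha^\varepsilon=R_\alpha+\varepsilon\pi(z_\alpha)$.

Let $\pi^\varepsilon$ be the homomorphism of these data and $\dot\pi$ its derivative at $\varepsilon=0$. We differentiate with respect to the positions and send them all to $0$. This shows that $\tr(\pi^\varepsilon(f)e^{LQ^\varepsilon})$ has zero derivative at $\varepsilon=0$ for every $f\in\cT$. For $f=vw$ with $v\in\ker\pi$, we get $\tr(\dot\pi(v)\pi(w)e^{LQ})=0$. Since $\pi$ is surjective by Lemma \ref{lem:alg}, $\dot\pi(v)=0$. Thus $\pi(f)\mapsto\dot\pi(f)$ is a well-defined derivation of $M_D$, and so it is inner. In particular, $\pi(z_1)=\dot\pi(t_1)=[M,R_1]$ for some $M$. Step 1 gives $z_1\in\mathcal N$.

\emph{Step 3. The dispersion relation is odd.}

Since $z_1\in\mathcal N$, we have $\tr(R_1\pi(z_1))=0$ for all data with diagonalizable $R_1$. Take the $2\times2$ data $Q=\diag(ip,0)$, $R_1=\varepsilon\sigma_1$, and $R_\alpha=0$ for $\alpha>1$. Then
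\[
0=\tr\big(R_1\pi(z_1)\big)=\varepsilon^2\big(\omega(p)+\omega(-p)\big)+O(\varepsilon^3).
\]
Hence $\omega$ is odd, and $\mathfrak h$ has no kinetic term. \qed

\section{Discussion}\label{sec:disc}

We have shown that translation invariant cMPS have the same relation to local field Hamiltonians as MPS have to spin chains. They are exactly the zero-energy states of elliptic, frustration-free Hamiltonians of zero range, and irreducibility gives uniqueness and a gap. The role of the interaction range on the lattice is taken over by the weight of the field polynomials at one point.

The Hamiltonians differ from those of ordinary quantum gases in two respects: they contain high derivatives, and they carry more general conditions at collisions. Thm.~\ref{thm:order} shows that the order must grow with the bond dimension, and Prop.~\ref{prop:cusp} rules out the usual cusp conditions. With sufficiently many species, the ordinary kinetic energy can suffice, as in Secs.~\ref{sec:aklt} and \ref{sec:symm}.

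Several questions remain. We have not treated position-dependent matrices, and we have not optimized the constants in Thm.~\ref{thm:order}. Our Hamiltonians are not Lorentz invariant; for relativistic cMPS, \cite{Ti} reports evidence that relativistic parent Hamiltonians do not exist. Finally, the proof of \eqref{eq:localgap} uses the ordering of the particles on a line. The continuous tensor networks of \cite{TC} in higher dimensions will require a different argument.

\begin{thebibliography}{99}

\bibitem{AKLT} I.~Affleck, T.~Kennedy, E.~H.~Lieb and H.~Tasaki. Valence bond ground states in isotropic quantum antiferromagnets. \emph{Commun. Math. Phys.} 115:477--528, 1988.

\bibitem{CS} T.~Cheon and T.~Shigehara. Fermion-boson duality of one-dimensional quantum particles with generalized contact interactions. \emph{Phys. Rev. Lett.} 82:2536, 1999.

\bibitem{EH} D.~E.~Evans and R.~H{\o}egh-Krohn. Spectral properties of positive maps on $C^*$-algebras. \emph{J. London Math. Soc. (2)} 17:345--355, 1978.

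\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner. Finitely correlated states on quantum spin chains. \emph{Commun. Math. Phys.} 144:443--490, 1992.

\bibitem{HCOV} J.~Haegeman, J.~I.~Cirac, T.~J.~Osborne and F.~Verstraete. Calculus of continuous matrix product states. \emph{Phys. Rev. B} 88:085118, 2013.

\bibitem{KS} S.~Keppeler and M.~Sieber. Particle creation and annihilation at interior boundaries: one-dimensional models. arXiv:1511.03071.

\bibitem{KSp} I.~Klep and \v S.~\v Spenko. Sweeping words and the length of a generic vector subspace of $M_n(F)$. arXiv:1506.03460.

\bibitem{LN} M.~Lienert and L.~Nickel. Multi-time formulation of particle creation and annihilation via interior-boundary conditions. arXiv:1808.04192.

\bibitem{MK} I.~Maruyama and H.~Katsura. Continuous matrix product ansatz for the one-dimensional Bose gas with point interaction. arXiv:1003.5463.

\bibitem{Na} B.~Nachtergaele. The spectral gap for some spin chains with discrete symmetry breaking. \emph{Commun. Math. Phys.} 175:565--606, 1996.

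\bibitem{PVWC} D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M.~Wolf and J.~I.~Cirac. Matrix product state representations. \emph{Quantum Inf. Comput.} 7:401--430, 2007.

\bibitem{RZ} M.~Rigobello and E.~Zohar. Gaussian continuous tensor network states: short-distance properties and imaginary-time evolution. arXiv:2602.15987.

\bibitem{SPC} N.~Schuch, D.~P\'erez-Garc\'ia and J.~I.~Cirac. Classifying quantum phases using matrix product states and projected entangled pair states. \emph{Phys. Rev. B} 84:165139, 2011.

\bibitem{SZ} T.~Shachar and E.~Zohar. Approximating relativistic quantum field theories with continuous tensor networks. arXiv:2110.01603.

\bibitem{Sm} K.~T.~Smith. Inequalities for formally positive integro-differential forms. \emph{Bull. Amer. Math. Soc.} 67:368--370, 1961. See also: Formulas to represent functions by their derivatives. \emph{Math. Ann.} 188:53--77, 1970.

\bibitem{TT} S.~Teufel and R.~Tumulka. Hamiltonians without ultraviolet divergence for quantum field theories. arXiv:1505.04847.

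\bibitem{Ti} A.~Tilloy. Some progress on the use of the variational method in quantum field theory. arXiv:2604.10284.

\bibitem{TC} A.~Tilloy and J.~I.~Cirac. Continuous tensor network states for quantum fields. \emph{Phys. Rev. X} 9:021040, 2019.

\bibitem{TjC} E.~Tjoa and J.~I.~Cirac. Gaussian-augmented bosonic matrix-product states: theory and applications. arXiv:2607.28753.

\bibitem{Tu} R.~Tumulka. Interior-boundary conditions for Schr\"odinger operators on codimension-1 boundaries. arXiv:1808.06262.

\bibitem{VC} F.~Verstraete and J.~I.~Cirac. Continuous matrix product states for quantum fields. \emph{Phys. Rev. Lett.} 104:190405, 2010.

\end{thebibliography}

\end{document}
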